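\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\stars}{\mathfrak{S}}

\title[Intersecting Families of Trees: A Short Proof]{A Short Proof of the Erd\H{o}s--Ko--Rado Theorem for Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spanning trees of $K_n$ form a \emph{$t$-intersecting} family if every two of them share at least $t$ edges. Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher and Pantangi determined the largest such families for $n \geq 2^{19}$ and $t \leq n/(4032\log_2 n)$, using spread approximations and the Lopsided Lov\'asz Local Lemma. We give a short elementary proof of their theorem that works whenever $n \geq 3000t$. It combines an edge switching with a greedy construction of two members of the family, and the only result it quotes is Cayley's formula.
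\end{abstract}

\maketitle

\section{Introduction}

Let $\T_n$ be the set of spanning trees of the complete graph $K_n$, each regarded as a set of $n-1$ edges. Cayley's formula states that $|\T_n| = n^{n-2}$. A family $\cF \subseteq \T_n$ is \emph{$t$-intersecting} if $|T \cap T'| \geq t$ for all $T,T' \in \cF$. Such families are the independent sets of the graph on $\T_n$ that joins two trees when they share fewer than $t$ edges, and we are interested in the largest ones.

The natural candidate consists of the $2^t n^{n-t-2}$ trees that contain a fixed matching with $t$ edges. For $t=1$ it can be enlarged. A \emph{star}, by which we always mean the set of all $n-1$ edges at one vertex, shares an edge with every spanning tree, so all the stars can be added.

\subsection{Erd\H{o}s--Ko--Rado Combinatorics}

Questions of this type go back to Erd\H{o}s, Ko and Rado~\cite{EKR}, who considered subsets of a given size. The version for spanning trees was first solved, for $t$ up to order $n/\log n$, by Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher and Pantangi~\cite{FHIKLMP}. Their result has since been extended in several directions:
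\begin{itemize}
 \item Saengrungkongka~\cite{Sae} reached $t \leq cn$ for an absolute constant $c>0$;
 \item Iarovikova and Kupavskii~\cite{IK} settled all $2 \leq t \leq n-2$ for large $n$, relying on \cite{FHIKLMP} for small $t$;
 \item Bruns, Desai, Gavrilyuk, Gomez and Lindzey~\cite{BDGGL} treated spanning trees of $K_{n,n}$, and Person and Schweser~\cite{PS} treated loose hypertrees.
\end{itemize}

The proofs for $K_n$ all use the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. There, the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} serves to replace most of $\cF$ by a $t$-intersecting family of small sets, which is then analysed by a peeling procedure. Peeling alone suffices when the ambient family is $k$-uniform and its spread is a large enough multiple of $k$, as shown by Kupavskii~\cite{Kup} and, with a better constant, by Wen and Lv~\cite{WL}. This shortcut applies to hypertrees~\cite{PS}, but not to $\T_n$, where $k=n-1$ and the spread is only $n/2$.

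\subsection{Main Results}

We give a direct proof of the following two theorems.

\begin{theorem}\label{thm:main}
Let $t \geq 2$ and $n \geq 3000t$. Every $t$-intersecting family $\cF \subseteq \T_n$ satisfies
\[
 |\cF| \leq 2^t n^{n-t-2}.
\]
The bound is attained exactly when $\cF$ is the family of all trees containing some fixed matching with $t$ edges.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $n \geq 3000$. Every $1$-intersecting family $\cF \subseteq \T_n$ satisfies
\[
 |\cF| \leq 2n^{n-3} + n-2.
\]
The bound is attained exactly when $\cF$ is formed by the trees containing some fixed edge together with the stars.
\end{theorem}

These contain Theorems 1.4 and 1.5 of \cite{FHIKLMP}, which reach the same conclusions for $n \geq 2^{19}$ and $t \leq n/(4032\log_2 n)$. A linear range of $t$ is already known from \cite{IK,Sae}, and we do not recover the full range of \cite{IK}. Our contribution is the proof, which needs no spread lemma, no peeling and no local lemma.

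The main step is in Section~\ref{sec:popular}. We build two members of $\cF$ one edge at a time, in such a way that a certain weight never decreases. If $\cF$ is large, then the weight starts within a constant factor of its upper bound. This forces each common edge of the two resulting trees to lie in almost all members of $\cF$, and there are at least $t$ such edges.

The idea of restricting two families one element at a time, while tracking the product of their densities, comes from Frankl and R\"odl's work on forbidden intersections~\cite{FR}; see \cite{DK} for a version with biased measures. Our last step follows \cite{FHIKLMP}: we compare the exceptional members of $\cF$ with the trees they exclude, and treat trees of large degree separately.

\section{Notation and Background}

Throughout, $n \geq 4$, $1 \leq t \leq n-1$, and
\[
 p := 2/n.
\]
A \emph{tree} is a member of $\T_n$. For a set of edges $X$ and an edge $e$, we abbreviate $X \cup \{e\}$ to $X+e$ and $X \setminus \{e\}$ to $X-e$. For sets of edges $X$ and $H$, put
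\begin{gather*}
 \T_n[X] := \{T \in \T_n : X \subseteq T\}, \qquad \tau(X) := |\T_n[X]|,\\
 \tau(X,H) := |\{T \in \T_n[X] : T \cap H = \emptyset\}|.
\end{gather*}

Our estimates on trees all come from the next lemma. It is a counting form of a standard bound on effective resistance (see~\cite[Chapter 4]{LP} for the connection).

\begin{lemma}\label{lem:switch}
Let $e = uv$ be an edge outside $X \cup H$. If at most $k$ edges of $H$ share an endpoint with $e$, where $k \leq n-2$, then
\[
 \tau(X,H+e) \geq \frac{n-k-2}{n-k}\, \tau(X,H).
\]
\end{lemma}

\begin{proof}
Consider the pairs $(T,w)$ in which $T$ is counted by $\tau(X+e,H)$ and $w \notin \{u,v\}$ is a vertex with $uw,vw \notin H$. There are at least $n-k-2$ choices of $w$. For each pair, exactly one edge $f \in \{uw,vw\}$ joins the two components of $T-e$, and the tree $T' = T-e+f$ is counted by $\tau(X,H+e)$.

The edge $f$ is the first or the last edge of the path from $u$ to $v$ in $T'$, and $T'$ and $f$ determine $(T,w)$. So each $T'$ arises at most twice, and
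\[
 (n-k-2)\,\tau(X+e,H) \leq 2\,\tau(X,H+e).
\]
Now substitute $\tau(X+e,H) = \tau(X,H) - \tau(X,H+e)$.
\end{proof}

The following facts are known; in \cite{FHIKLMP} they are deduced from an enumeration formula in~\cite{LMS}.

\begin{cor}\label{cor:count}
For every set of edges $X$ and every edge $e \notin X$,
\begin{equation}\label{eq:spread}
 \tau(X+e) \leq p\,\tau(X).
\end{equation}
Moreover, $\tau(X) \leq p^{|X|} n^{n-2}$, with equality if and only if $X$ is a matching.
\end{cor}

\begin{proof}
Inequality \eqref{eq:spread} is Lemma~\ref{lem:switch} with $H=\emptyset$ and $k=0$. In that case a tree $T'$ arises once for each of the two end edges of its $u$--$v$ path that is not in $X$. So \eqref{eq:spread} is an equality if no edge of $X$ shares an endpoint with $e=uv$. It is strict if $X=\{uw\}$, since a tree $T'$ containing $uw$ and $wv$ arises only once. For the second assertion, start from $\tau(\emptyset)=n^{n-2}$ and add the edges of $X$ one by one, beginning with two that share an endpoint if $X$ is not a matching.
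\end{proof}

\section{Lower Bounds on \texorpdfstring{$\tau(X,H)$}{tau(X,H)}}

The next proposition takes the place of \cite[Section 3]{FHIKLMP}. Bounds of a similar kind appear in \cite{IK,Sae}.

\begin{proposition}\label{prop:avoid}
Let $X$ be a set of edges, and let $H$ be a forest with $H \cap X = \emptyset$.
\begin{enumerate}
 \item[(a)] If $H$ has maximum degree at most $n/10$, then
 \[
  \tau(X,H) \geq \exp(-5/2)\,\tau(X).
 \]
 \item[(b)] If $H$ is not one of the $n$ stars, then $\tau(X,H) \geq n^{-3}\,\tau(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Forbid the edges of $H$ one by one, applying Lemma~\ref{lem:switch} each time. In (a) we may always take $k = n/5-2$. This gives fewer than $n$ factors, each equal to $(1+\frac{5}{2n})^{-1}$.

In (b) take $k=i-1$ for the $i$th edge, as long as $i \leq n-2$. The product of these factors is at least
\[
 \prod_{i=1}^{n-2} \frac{n-i-1}{n-i+1} = \frac{2}{n(n-1)}.
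\]
If $H$ has $n-1$ edges, then it is a tree other than a star, so it has two disjoint edges. Leave one of them until last. For this edge we may take $k=n-3$, which gives one more factor of $1/3$. Finally, $\frac{2}{3n(n-1)} \geq n^{-3}$.
\end{proof}

\section{Large Families have Popular Edges}\label{sec:popular}

This section proves the following proposition.

\begin{proposition}\label{prop:popular}
Let $n \geq 1000$, and let $\cF \subseteq \T_n$ be $t$-intersecting with $|\cF| \geq p^t n^{n-2}$. Then there are $t$ edges, each of which is missing from at most $\frac{220}{n}|\cF|$ members of $\cF$.
\end{proposition}

Fix a non-empty $t$-intersecting family $\cF \subseteq \T_n$. We describe a pair of partly built members of $\cF$ as follows.

\begin{defi}
For sets of edges $X$ and $Y$, let
\begin{align*}
 \cA &:= \{T \in \cF : T \cap (X \cup Y) = X\},\\
 \cB &:= \{T \in \cF : T \cap (X \cup Y) = Y\}.
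\end{align*}
The pair $(X,Y)$ is a \emph{state} if $\cA$ and $\cB$ are both non-empty. Its \emph{weight} is
\[
 W(X,Y) := \frac{|\cA|}{\tau(X)} \cdot \frac{|\cB|}{\tau(Y)} \cdot \frac{p^{2(|X \cap Y|-t)}}{(1-p)^{|X|+|Y|}}.
\]
\end{defi}

In a given state, an edge $e$ is \emph{free} if $e \notin X \cup Y$. We then write $a_e$ and $b_e$ for the proportions of the members of $\cA$ and of $\cB$ that contain $e$. A \emph{move} adds one free edge to $X$, to $Y$, or to both.

Adding $e$ to $X$ alone keeps a proportion $a_e$ of $\cA$ and a proportion $1-b_e$ of $\cB$. If these are positive, then the result is a state, and \eqref{eq:spread} gives
\begin{equation}\label{eq:one}
 \frac{W(X+e,Y)}{W(X,Y)} = \frac{\tau(X)}{\tau(X+e)} \cdot \frac{a_e(1-b_e)}{1-p} \geq \frac{a_e(1-b_e)}{p(1-p)}.
\end{equation}
Adding $e$ to $Y$ alone is symmetric. Adding $e$ to both keeps proportions $a_e$ and $b_e$, and increases $|X \cap Y|$ by one. If these proportions are positive, then the result is again a state, and
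\begin{equation}\label{eq:both}
 \frac{W(X+e,Y+e)}{W(X,Y)} \geq \frac{a_e}{p}\cdot\frac{b_e}{p}\cdot\frac{p^2}{(1-p)^2} = \frac{a_e b_e}{(1-p)^2}.
\end{equation}
Call a move \emph{good} if it leads to a state of at least the same weight, and at least one of $\cA$ and $\cB$ keeps at least half of its members.

\begin{lemma}\label{lem:move}
Every state $(X,Y)$ has a good move, unless $X$ and $Y$ are both trees.
\end{lemma}

\begin{proof}
Suppose first that some free edge $e$ has $\max(a_e,b_e) \geq p$. By symmetry, assume $a_e \geq b_e$. If $b_e \geq 1-p$, then adding $e$ to both sets is good, by \eqref{eq:both} and since $1-p \geq 1/2$. Otherwise the numbers $a_e$ and $1-b_e$ are both at least $p$, and their sum is at least $1$. Hence their product is at least $p(1-p)$, and one of them is at least $1/2$. By \eqref{eq:one}, adding $e$ to $X$ is good.

Now suppose that $a_e,b_e<p$ for every free edge $e$. By symmetry, assume $|X|<n-1$. Each tree containing $X$ has $n-1-|X|$ further edges, and for a member of $\cA$ these are all free. Thus
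\[
 \sum_{e \text{ free}} a_e = n-1-|X| = \sum_{e \notin X} \frac{\tau(X+e)}{\tau(X)}.
\]
So some free edge $e$ with $a_e>0$ satisfies $a_e \geq \tau(X+e)/\tau(X)$. Since $1-b_e > 1-p \geq 1/2$, the equality in \eqref{eq:one} shows that adding $e$ to $X$ is good.
\end{proof}

\begin{cor}\label{cor:weight}
From any state, some sequence of good moves leads to a state $(T,T')$ with $T,T' \in \cF$. In particular, every state has weight at most $(1-p)^{-2(n-1)}$.
\end{cor}

\begin{proof}
Each move uses up a free edge, so repeated use of Lemma~\ref{lem:move} ends at a state $(T,T')$ consisting of two trees. There $\cA = \{T\}$ and $\cB = \{T'\}$, so $T,T' \in \cF$ and $|T \cap T'| \geq t$. Hence $W(T,T') \leq (1-p)^{-2(n-1)}$, and the weight did not decrease on the way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:popular}]
As $n \geq 1000$, every state has weight at most
\[
 \Bigl(1+\frac{2}{n-2}\Bigr)^{2(n-1)} \leq \exp\Bigl(4+\frac{4}{n-2}\Bigr) < 55.
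\]
On the other hand, the hypothesis on $|\cF|$ says that $W(\emptyset,\emptyset) \geq 1$. Fix a sequence of good moves from $(\emptyset,\emptyset)$ to a state $(T,T')$ with $T,T' \in \cF$. Each state in this sequence has weight at least $1$, so no move from it, good or not, can multiply the weight by more than $55$. By \eqref{eq:one} and its symmetric version, every free edge $e$ in each of these states satisfies
\begin{equation}\label{eq:gap}
 a_e(1-b_e) \leq \frac{110}{n} \qquad\text{and}\qquad b_e(1-a_e) \leq \frac{110}{n}.
\end{equation}

Call a free edge $e$ \emph{light} if $\min(a_e,b_e) \leq 1/2$. A light edge in fact has $a_e,b_e<1/4$. Indeed, if $b_e \leq 1/2$, say, then the first inequality in \eqref{eq:gap} gives $a_e \leq 220/n<1/4$, and then the second gives $b_e \leq 220/n$.

It follows that a good move never adds a light edge $e$ to both sets, because neither family would keep half of its members. If the move adds $e$ to just one set, then $e$ is no longer free and never enters the other. If the move uses a different edge, then $e$ stays light: in a family that keeps at least half of its members, the proportion containing $e$ at most doubles.

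Therefore no edge of $T \cap T'$ is light in the state $(\emptyset,\emptyset)$. In that state $\cA = \cB = \cF$. So each $e \in T \cap T'$ has $a_e=b_e>1/2$ there, and \eqref{eq:gap} gives $1-a_e \leq 220/n$. Since $|T \cap T'| \geq t$, we are done.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}

Write $\stars$ for the set of stars. By Corollary~\ref{cor:count}, the families described in Theorem~\ref{thm:main} have $p^t n^{n-2} = 2^t n^{n-t-2}$ members. Each edge lies in exactly two stars, so those in Theorem~\ref{thm:one} have $2n^{n-3}+n-2$ members. We saw in the introduction that these families have the required intersection property. It remains to show that every other family is smaller.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:one}]
Let $t \geq 1$ and $n \geq 3000t$, and let $\cF$ be $t$-intersecting with $|\cF| \geq p^t n^{n-2}$. Let $F$ be a set of $t$ edges given by Proposition~\ref{prop:popular}, and put
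\[
 \cR := \cF \setminus \T_n[F], \qquad \cM := \T_n[F] \setminus \cF.
\]
Then $|\cR| \leq \frac{220t}{n}|\cF| \leq \frac{1}{13}|\cF|$, so $|\cF \cap \T_n[F]| \geq \frac{12}{13}|\cF|$. Also $|\cF| \geq \tau(F)$ by Corollary~\ref{cor:count}. Consequently,
\begin{equation}\label{eq:sizes}
 \tau(F) \geq n^{n-t-2}, \qquad |\cM| \leq \tfrac{1}{13}\,\tau(F), \qquad |\cM| \leq |\cR|.
\end{equation}

Let $T_0 \in \cR$. A tree that contains $F$ and avoids $T_0 \setminus F$ shares only $|T_0 \cap F|<t$ edges with $T_0$, so it lies in $\cM$. That is,
\begin{equation}\label{eq:excluded}
 \tau(F,T_0 \setminus F) \leq |\cM|.
\end{equation}
Since $\exp(-5/2)>1/13$, it follows from \eqref{eq:sizes}, \eqref{eq:excluded} and Proposition~\ref{prop:avoid}(a) that every $T_0 \in \cR$ has a vertex of degree at least $d := \lceil n/10 \rceil$.

Such trees are rare. Choose the vertex and $d$ edges at it, and apply Corollary~\ref{cor:count}. With $\mathrm{e} = \exp(1)$, we have $\binom{n}{d} \leq (10\mathrm{e})^d$ and $20\mathrm{e} \leq \sqrt{n}$, so
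\[
 |\cR| \leq n \binom{n}{d} p^d n^{n-2} \leq \Bigl(\frac{20\mathrm{e}}{n}\Bigr)^d n^{n-1} \leq n^{n-1-d/2} \leq n^{n-1-150t} < n^{n-t-5}.
\]
By \eqref{eq:sizes}, this gives
\begin{equation}\label{eq:few}
 |\cM| < n^{-3}\,\tau(F).
\end{equation}
Now \eqref{eq:excluded} and Proposition~\ref{prop:avoid}(b) show that $T_0 \setminus F$ is a star for every $T_0 \in \cR$. In other words, every member of $\cR$ is a star with no edge in $F$. For $t=1$ we obtain $\cF \subseteq \T_n[F] \cup \stars$, which proves Theorem~\ref{thm:one}.

Let $t \geq 2$, and suppose that $\cR$ contains a star $T_0$. Choose an edge $f \in T_0$. The trees counted by $\tau(F,T_0-f)$ share at most one edge with $T_0$, so they lie in $\cM$. As $T_0-f$ has only $n-2$ edges, Proposition~\ref{prop:avoid}(b) applies to it and contradicts \eqref{eq:few}. Hence $\cF \subseteq \T_n[F]$, and
\[
 p^t n^{n-2} \leq |\cF| \leq \tau(F) \leq p^t n^{n-2}.
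\]
So $\cF = \T_n[F]$, and $F$ is a matching by Corollary~\ref{cor:count}. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Open Problems}

\subsection{Larger \texorpdfstring{$t$}{t}}

Applied to the state $(\emptyset,\emptyset)$, Corollary~\ref{cor:weight} shows that every $t$-intersecting family $\cF \subseteq \T_n$ satisfies
\[
 |\cF| \leq (1-2/n)^{-(n-1)}\, 2^t n^{n-t-2}
\]
for all $n \geq 4$ and $1 \leq t \leq n-1$. The first factor tends to $\exp(2)$, so this is within a constant factor of the truth for every $t \leq n/2$. Can a refinement of the weight give the exact theorem of Iarovikova and Kupavskii~\cite{IK} in this range, or for all $t$?

\subsection{Other Directions}

The proof of Corollary~\ref{cor:weight} uses only two properties of $\T_n$: its members all have the same size, and it satisfies \eqref{eq:spread} with $p \leq 1/2$. For any ambient family of $k$-sets satisfying \eqref{eq:spread} with some $p \leq 1/2$, the same proof shows that a $t$-intersecting subfamily has density at most $(1-p)^{-k}p^t$. Permutations and perfect matchings do not satisfy this condition, because their last few edges are nearly forced. It would be interesting to adapt the argument to them.

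\end{document}
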